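\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inte}{int}

\title{Scaling limits of Pareto peeling in 2D for general domains and vanishing densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the unit ball of a planar norm has a facet, Pareto hull peeling sorts a Poisson cloud of intensity $nf$ into order $\sqrt n$ layers. Bou-Rabee and Morfe studied the scaling limit for positive $f$ on domains that are Pareto efficient and compatible with the norm. We remove all three restrictions for norms with finitely many facets: the limit exists on every bounded Lipschitz domain, for every continuous $f\ge0$ that is Lipschitz near its zeros. This is sharp on the H\"older scale, as convergence fails for a density that is H\"older continuous of every order below one. For arbitrary norms with a facet we remove compatibility. The limit is the least supersolution of a Hamilton-Jacobi equation under a nonlocal quasiconcavity constraint.
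\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Fix a norm $\varphi$ on $\R^2$. The \emph{Pareto hull} $\cP(A)$ of a compact set $A$ consists of the points $x$ such that no $y\ne x$ satisfies $\varphi(a-y)\le\varphi(a-x)$ for all $a\in A$. The peels and the \emph{height function} of a finite set $A$ are
\[
E_1=\cP(A),\qquad E_{k+1}=\cP(A\cap\inte E_k),\qquad u_A=\sum_{k\ge1}1_{\inte E_k}.
\]
Throughout, the unit ball of $\varphi$ has at least one facet, $U\subset\R^2$ is bounded and open, and $f:U\to[0,\infty)$ is bounded and continuous. We let $X_n$ be a Poisson process in $U$ of intensity $nf$ and set
\[
u_n=u_{X_n},\qquad \bar u_n=n^{-1/2}u_n,\qquad \Omega=\{x\in U: f(x)>0\}.
\]
We ask for which $U$ and $f$ the sequence $\bar u_n$ converges. The shape of the domain turns out to be irrelevant, at least when there are finitely many facets, while the regularity of $f$ near its zeros matters.

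\subsection{Background}
For a strictly convex norm the algorithm is convex hull peeling, whose limit was found by Calder and Smart \cite{CS}. Peeling with respect to a single cone is nondominated sorting. Calder, Esedo\=glu and Hero \cite{CEH} proved that it has a Hamilton-Jacobi limit for every uniformly continuous density $f\ge0$ on a bounded Lipschitz domain; see also \cite{Cal}.

The closest earlier work is that of Bou-Rabee and Morfe \cite{BM}, who found the dynamic programming principle and the effective Hamiltonian $H$ of Pareto peeling. Their main theorem states that $\bar u_n$ converges uniformly to the viscosity solution of
\begin{equation}\label{eq:dirichlet}
H(Du)=f\ \text{ in }U,\qquad u=0\ \text{ on }\partial U,
\end{equation}
under three hypotheses: $f$ is positive; $U$ is \emph{Pareto efficient}, meaning $U=\inte\cP(\bar U)$; and $U$ is compatible with $\varphi$. Efficiency rules out an annulus, and compatibility can rule out a disc. Convergence without efficiency or positivity is left open in \cite[Section 4.1]{BM}, and convergence without compatibility in \cite[Section 4.6]{BM}.

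We address both questions. The limit has to be described differently: Example \ref{ex:main}(b) shows that it need not solve \eqref{eq:dirichlet}, even under the three hypotheses. For that reason our proofs do not rely on the convergence results of \cite{BM}, although we borrow several ideas from that paper.

\subsection{Main results}
Project the relative interior of each facet of the unit ball radially to $S^1$ and rotate it by a right angle. This gives a symmetric family of disjoint open \emph{arcs} $J$, each shorter than $\pi$. Let $O\subset S^1$ be the complement of their union. Define the open cones
\[
Q_J=\{z:\ip z\nu>0\text{ for all }\nu\in\bar J\},\qquad \Pi_\nu=\{z:\ip z\nu>0\}.
\]
We write $\cF$ for the family of \emph{flat cones} $Q_J$, and $\cC=\cF\cup\{\Pi_\nu:\nu\in O\}$. If $q_J,q_J'$ span the two sides of $Q_J$, the Hamiltonian of \cite{BM} is
\[
H(\xi)=\max\Big\{0,\ \sup_J\frac{\ip\xi{q_J}\ip\xi{q'_J}}{|q_J\times q'_J|}\Big\}.
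\]

\begin{definition}
A cone $C$ \emph{supports} a function $v$ at $x$ if $v(y)\le v(x)$ for all $y\in x+C$ in the domain of $v$. An \emph{admissible supersolution} is a bounded, lower semicontinuous $v:\Omega\to[0,\infty)$ that is supported at each point by some cone of $\cC$ and satisfies $H(Dv)\ge f$ in $\Omega$ in the viscosity sense. We denote by $\bar u$ the pointwise infimum of all admissible supersolutions.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that the unit ball has finitely many facets, that $U$ has Lipschitz boundary, and that $f$ extends to a continuous function on $\bar U$ which is Lipschitz in a neighborhood of each of its zeros. Then $\bar u$ is a $\frac12$-H\"older admissible supersolution and, almost surely, $\bar u_n\to\bar u$ locally uniformly in $\Omega$. Moreover,
\begin{equation}\label{eq:whole-plane}
\bar u_n(x)\to\inf_{C\in\cC}\ \sup_{\Omega\cap(x+C)}\bar u\qquad\text{for almost every }x\in\R^2 .
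\end{equation}
If the unit ball is a polygon, the convergence in \eqref{eq:whole-plane} is uniform on $\R^2$.
\end{theorem}

The domain may have holes and several components. The theorem covers every positive $f\in C(\bar U)$ and every nonnegative Lipschitz $f$, whatever its zero set.

The next result allows infinitely many facets and rough boundaries. Let
\[
\Gamma=\{x\in\partial U: (x+Q)\cap U\ne\emptyset\text{ for all }Q\in\cF\}.
\]
Compatibility in the sense of \cite{BM} means that $\Gamma=\emptyset$.

\begin{theorem}\label{thm:efficient}
Let $\varphi$ be any norm whose unit ball has a facet, and let $U$ be Pareto efficient. Suppose that $f$ extends to a positive continuous function on $U\cup\Gamma$. Then $\bar u$ is a continuous admissible supersolution and, almost surely, $\bar u_n\to\bar u$ locally uniformly in $U$.
\end{theorem}

\begin{cor}\label{cor:compatible}
In Theorem \ref{thm:efficient}, the convergence is uniform on $U$ if $\Gamma=\emptyset$. The converse holds when there are finitely many facets, and fails for some norm with infinitely many.
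\end{cor}

In view of \cite{CEH}, one might expect Theorem \ref{thm:main} to hold for every continuous $f\ge0$. It does not.

\begin{theorem}\label{thm:counter}
Let $\varphi$ be the $\ell^1$ norm. There are examples of each of the following kinds in which, almost surely, $\limsup\bar u_n-\liminf\bar u_n\ge\frac1{10}$ on a nonempty open subset of $\Omega$:
\begin{itemize}
\item[(i)] $U$ is a square, and $f$ has compact support and is $\alpha$-H\"older for every $\alpha<1$;
\item[(ii)] $U$ is a bounded open set and $f$ is a positive constant.
\end{itemize}
\end{theorem}

\begin{example}\label{ex:main}
Let $f\equiv1$.

(a) For $\varphi(x)=\max(\sqrt2|x_1|,|x|)$ and $U=(-1,1)^2$, the limit is $\sqrt2(1-|x_2|)$, as the simulations in \cite[Section 4.6]{BM} suggest.

(b) For the $\ell^1$ norm, $U=(-1,0)^2\cup(0,1)^2$ is Pareto efficient and compatible. Here $\bar u(t,t)\ge c\sqrt t$ for small $t>0$, whereas a solution of \eqref{eq:dirichlet} is at most $2t$ at that point. Each square shields a corner of the other, and a local equation cannot detect this. Thus the identification of the limit in \cite[Theorem 1.1]{BM} does not hold as stated. In the setting of that theorem, the comparison principle shows that a solution of \eqref{eq:dirichlet} equals $\bar u$ exactly when it is admissible.
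\end{example}

\subsection{Method of proof}
The lower limit of $\bar u_n$ is an admissible supersolution. This follows from the box growth argument of \cite[Section 7.2]{BM}, which also handles the degenerate directions of $H$ once it is applied to thin boxes. The work lies in bounding the upper limit $u$ by an arbitrary admissible supersolution $v$. In place of a subsolution inequality we use limits of chains of sample points, which we call descents.

For Theorem \ref{thm:efficient}, a homothety moves $\Gamma$ into $U$, and we can double variables. For Theorem \ref{thm:main} there is no such symmetry. We consider instead
\[
\theta(a)=\min\{v(x):u(x)\ge a\}.
\]
This function is monotone, so it suffices to show $\theta'\ge1$ almost everywhere. We may therefore assume that several other monotone quantities are differentiable at $a$, among them the position of the level set and the length of $\partial U$ it has swept. The main case is a ridge, where two cones compete and the level set may have a long edge crossing an empty region. There we replace two descents by paths along which height is lost at a constant rate. The error made in doing so is negligible under the Lipschitz hypotheses. The example in Theorem \ref{thm:counter} makes the two rates alternate at every scale.

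\subsection{Outline of the paper}
Sections \ref{sec:hulls} and \ref{sec:chains} collect facts about cones and chains. In Section \ref{sec:viscosity} we prove the positive results, assuming a comparison principle that is established in Sections \ref{sec:growth} and \ref{sec:comparison}. Theorem \ref{thm:counter} is proved in Section \ref{sec:counter}, and Section \ref{sec:open} lists what remains open.

\subsection{Notation and conventions}
\begin{itemize}
\item The joint law of the processes $X_n$ is arbitrary. The supremum over the empty set is $0$.
\item $f^*$ is the upper semicontinuous envelope of $f1_U$ on $\R^2$.
\item $u^*(x)$ and $u_*(x)$ are the upper and lower limits of $\bar u_n(y)$ as $n\to\infty$ and $y\to x$. On a compact set where they agree, $\bar u_n$ converges uniformly.
\item $H(Dv)\ge f$ means that $H(D\psi(x))\ge f(x)$ whenever $\psi\in C^1$ touches $v$ from below at $x$.
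\item Unit vectors are identified with their angles, and $e_1=(1,0)$. Section numbers of \cite{BM} refer to its arXiv version.
\end{itemize}

\section{Pareto hulls and the effective Hamiltonian}\label{sec:hulls}

\subsection{Geometric preliminaries}
If $J=(\alpha,\beta)$, then $Q_J$ consists of the directions in $(\beta-\frac\pi2,\alpha+\frac\pi2)$. For $Q\in\cF$ put
\[
[x,y]_Q=(x+\bar Q)\cap(y-\bar Q),\qquad |z|_Q=2\,\mathrm{area}([0,z]_Q)^{1/2}.
\]
The function $|\cdot|_Q$ is continuous and positively homogeneous. It vanishes outside $Q$, is nondecreasing in the directions of $\bar Q$, and is superadditive on $\bar Q$. We have $H(\xi)>0$ exactly when $\xi\neq0$ and $\xi/|\xi|$ lies in an arc $J$. In that case the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:duality}
H(\xi)^{1/2}=\min_{z\in Q_J}\frac{\ip\xi z}{|z|_{Q_J}}.
\end{equation}

Index the cones of $\cC$ by their sets of normals, $\bar J$ or $\{\nu\}$, and use the Hausdorff metric on these sets. The next three facts follow from the disjointness of the arcs.
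\begin{itemize}
\item[(C1)] $\cC$ is compact and each flat cone is isolated in it. If $C_k\to C$, then each compact subset of $C$ lies in $C_k$ for large $k$.
\item[(C2)] Suppose $C\in\cC$ supports $v$ at $x$, and a $C^1$ function with gradient $p$ touches $v$ from below at $x$. If $H(p)>0$, then $C=Q_J$, where $J$ contains $-p/|p|$. Indeed $\ip pz\le0$ on $C$, so $-p/|p|$ is a normal of $C$.
\item[(C3)] If $\nu,\nu'\in O$ are not parallel, then every $C\in\cC$ contains one of the four quadrants $\Pi_{\pm\nu}\cap\Pi_{\pm\nu'}$; compare \cite[Section 6.2]{BM}. Also, every half-plane $\Pi_\nu$ with $\nu\in S^1$ contains a cone of $\cC$.
\end{itemize}

\subsection{Dynamic programming}
We use the cone characterization of Durier and Michelot \cite{DM}, in the form given in \cite[Theorem 2.1]{BM}: for compact $A$,
\begin{equation}\label{eq:DM}
x\in\inte\cP(A)\iff A\cap(x+C)\ne\emptyset\ \text{ for all }C\in\cC .
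\end{equation}
Given a nonempty $\mathcal D\subset\cC$ and a finite set $A=A_0$, let $G_{k+1}$ be the set of $x$ such that $x+C$ meets $A_k$ for all $C\in\mathcal D$, and let $A_{k+1}=A\cap G_{k+1}$. These sets decrease with $k$. We call $w=\sum_{k\ge1}1_{G_k}$ the $\mathcal D$-height. It decreases when $\mathcal D$ is enlarged, and it has the following properties.
\begin{itemize}
\item[(D1)] Each $x$ has an \emph{exit cone} $C\in\mathcal D$, meaning that $w+1_A\le w(x)$ on $x+C$.
\item[(D2)] If $w(x)\ge k\ge1$, then $x+C$ meets $A_{k-1}=A\cap\{w\ge k-1\}$ for every $C\in\mathcal D$.
\end{itemize}
Property (D2) is the definition. For (D1), let $k=w(x)$ and choose $C$ with $(x+C)\cap A_k=\emptyset$. Since $C+C\subset C$, the set $x+C$ also misses $G_{k+1}$. Together, (D1) and (D2) give the dynamic programming principle of \cite{BM},
\begin{equation}\label{eq:dpp}
w(x)=\min_{C\in\mathcal D}\ \max_{A\cap(x+C)}(1+w).
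\end{equation}

By \eqref{eq:DM}, $u_n$ is the $\cC$-height of $X_n$. We denote the $\cF$-height by $g_n$ and put $\bar g_n=n^{-1/2}g_n$. Then $u_n\le g_n$. Equality holds for a polygon, since every half-plane then contains a flat cone.

\section{Preliminaries from nondominated sorting}\label{sec:chains}

\subsection{Convergence of the longest chain}
A \emph{$Q$-chain} is a sequence of points whose consecutive differences lie in $Q$. Let $\ell_n^Q(B)$ be the largest length of a $Q$-chain in $X_n\cap B$.

\begin{lemma}\label{lem:lln}
Almost surely, the following hold for all $Q\in\cF$ and all $y\in x+\bar Q$. If $x_n\to x$ and $y_n\to y$, then
\[
\limsup n^{-1/2}\ell^Q_n([x_n,y_n]_Q)\le\big(\max_{[x,y]_Q}f^*\big)^{1/2}|y-x|_Q .
\]
If $[x,y]_Q\subset U$, then $\liminf n^{-1/2}\ell_n^Q([x,y]_Q)\ge(\min_{[x,y]_Q}f)^{1/2}|y-x|_Q$.
\end{lemma}

\begin{proof}
Let $L_m$ be the length of the longest increasing chain among $m$ independent uniform points in a square. For each $\eps>0$ there is $c>0$ such that $\mathbb P(|L_m-2\sqrt m|>\eps\sqrt m)\le e^{-c\sqrt m}$ for large $m$ \cite[Theorems 1 and 2]{DZ}. On a fixed parallelogram, couple $X_n$ with homogeneous processes from above and below, and apply the Borel-Cantelli lemma. There are countably many flat cones, so the bounds hold simultaneously for all $Q$ and all rational $x,y$. The general case follows by approximation from outside and from inside.
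\end{proof}

We work on this event from now on. By (D2), $g_n\le\ell_n^Q(U)$, and $g_n$ vanishes outside the bounded set $(U+Q)\cap(U-Q)$. Hence $\bar u_n$ and $\bar g_n$ are uniformly bounded and have a common compact support. The next estimate is the analogue of \cite[Lemma 1]{CEH}.

\begin{lemma}\label{lem:holder}
Suppose $\cF$ is finite. If $x_n\to x$ and $y_n\to y$, then $\limsup|\bar g_n(x_n)-\bar g_n(y_n)|\le C|x-y|^{1/2}$. Consequently, every subsequence of $(\bar g_n)$ has a further subsequence converging uniformly on $\R^2$ to a $\frac12$-H\"older function.
\end{lemma}

\begin{proof}
Pass to a subsequence along which the exit cone $Q$ at $y_n$ is constant. By (D2), $x_n+Q$ contains a $Q$-chain of at least $g_n(x_n)-g_n(y_n)$ sample points, all of height at least $g_n(y_n)$. None of them lies in $y_n+Q$. The set $U\cap(x_n+Q)\setminus(y_n+Q)$ is covered by two parallelograms with sides parallel to those of $Q$ and with area at most $C|x_n-y_n|$. Now apply Lemma \ref{lem:lln}, and then the Arzel\`a-Ascoli argument.
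\end{proof}

\subsection{Descents}
In this subsection $w$ is either $u^*$ or a uniform subsequential limit of $\bar g_n$.

\begin{definition}
Let $Q\in\cF$ and $a>0$. A \emph{$Q$-descent at level $a$} is a continuous map $(\gamma,s):[0,1]\to\R^2\times\R$ with $s(0)=0$, $s(1)=a/2$ and $s(t)>0$ for $t>0$, which has the following properties.
\begin{itemize}
\item[(A1)] If $t<t'$, then $\gamma(t')\in\gamma(t)+\bar Q$ and
\[
0\le s(t')-s(t)\le\big(\max_{[\gamma(t),\gamma(t')]_Q}f^*\big)^{1/2}\,|\gamma(t')-\gamma(t)|_Q .
\]
\item[(A2)] For each $t$ there are $t^-\le t\le t^+$ with $s(t^\pm)=s(t)$, such that $\gamma(t^\pm)\in\bar U$, $w(\gamma(t^\pm))\ge a-s(t)$, and $\gamma(t)$ lies on the segment joining $\gamma(t^-)$ to $\gamma(t^+)$.
\end{itemize}
We call $\gamma(0)$ the \emph{source} of the descent.
\end{definition}

Note that $w(\gamma(0))\ge a$, that $\gamma(t)\in\gamma(0)+Q$ for $t>0$, and that $t^\pm\to0$ as $t\to0$.

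\begin{lemma}\label{lem:descent}
If $w(x)\ge a>0$ and $Q\in\cF$, there is a $Q$-descent at level $a$ with source in $x+\bar Q$.
\end{lemma}

\begin{proof}
Along a subsequence there are points $y_0=y_0(n)\to x$ of height at least $k=(a+o(1))\sqrt n$. Use (D2) to choose $y_j\in A_{k-j}\cap(y_{j-1}+Q)$ for $1\le j\le k/2$. Join the points $(y_j,j/\sqrt n)$ by segments. The resulting curves are bounded and monotone in three independent coordinates, so their lengths are bounded. Parametrize them with constant speed and let $(\gamma,s)$ be a uniform subsequential limit.

Lemma \ref{lem:lln} gives (A1). When $s(t)>0$, we obtain $t^\pm$ as limits of the parameters of the vertices just before and after $t$, and this gives (A2). Finally, discard the part of the curve before the last zero of $s$ and reparametrize. Property (A2) at $t=0$ follows by letting $t\downarrow0$, since $w$ is upper semicontinuous.
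\end{proof}

\section{Viscosity solutions and basic estimates}\label{sec:viscosity}

The positive results rest on two propositions. The first is proved in Section \ref{sec:box} and the second in Section \ref{sec:comparison}.

\begin{prop}\label{prop:super}
Almost surely, $u_*$ is supported at each point of $\R^2$ by a cone of $\cC$, and its restriction to $\Omega$ is a positive admissible supersolution.
\end{prop}

\begin{prop}\label{prop:comparison}
Under the hypotheses of Theorem \ref{thm:main}, the following holds almost surely. Let $u$ be a uniform subsequential limit of $\bar g_n$. Let $v:\R^2\to[0,\infty)$ be bounded, lower semicontinuous, and supported at each point by a flat cone, with $H(Dv)\ge f$ in $\Omega$. Then $u\le v$.
\end{prop}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof-main}
Let $v$ be an admissible supersolution. We first show that it is supported by a \emph{flat} cone at each $x\in\Omega$. Minimizing $v(y)+k|y-x|^2$ near $x$ produces points $x_k\to x$ with $v(x_k)\le v(x)$ at which $v$ is touched from below. By (C2), the supporting cone at $x_k$ is flat. Since $\cF$ is finite, one cone occurs infinitely often, and that cone supports $v$ at $x$.

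Now define on $\R^2$
\[
\tilde v(x)=\min_{Q\in\cF}\ \sup_{\Omega\cap(x+Q)}v .
\]
This function is lower semicontinuous, and a minimizing cone supports it at $x$. On $\Omega$ we have $\tilde v\le v$ by the previous paragraph and $\tilde v\ge v$ by lower semicontinuity. Proposition \ref{prop:comparison} therefore gives $u\le\tilde v$ for every subsequential limit $u$ of $\bar g_n$.

Take $v=u_*|_\Omega$. By (D1), $u$ is supported everywhere by flat cones. Since $v\le u$, this gives $\tilde v\le u$. Thus the whole sequence $\bar g_n$ converges uniformly to $u=\tilde v$, and $u_*=u^*=u$ in $\Omega$. This function is admissible and lies below every admissible supersolution, so it is $\bar u$. The assertion about polygons follows from $u_n=g_n$.

Let $\hat u$ be the right side of \eqref{eq:whole-plane}. By Proposition \ref{prop:super}, $u_*\ge\hat u$. For rational $t>0$ let $D_t$ be the convex hull of $\{y\in\Omega:\bar u(y)>t\}$. Almost every $x$ lies on none of the boundaries $\partial D_t$. Fix such an $x$ and a rational $t>\hat u(x)$, and choose $C\in\cC$ with $\bar u\le t$ on $\Omega\cap(x+C)$. If $C$ is flat, then $u(x)\le t$. If $C$ is a half-plane, then $x\notin\bar D_t$, and by (C3) some cone of $\cC$ at $x$ misses $D_t$. All sample points in that cone have $\bar u_n\le\bar g_n\le t+o(1)$. In both cases $\limsup\bar u_n(x)\le t$, using \eqref{eq:dpp} in the second. \qed

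\subsection{Proof of Theorem \ref{thm:efficient}}
By Proposition \ref{prop:super}, it suffices to prove $u^*\le v$ in $U$ for every admissible supersolution $v$. We prove this at an arbitrary point of $U$, which we take as the origin.

\emph{Step 1.} By efficiency and \eqref{eq:DM}, a point $x$ lies in $U$ if and only if $x+C$ meets $U$ for all $C\in\cC$. Hence $u_n=0$ outside $U$. If $x\in\partial U\setminus\Gamma$, then $x+Q$ misses $\bar U$ for some $Q\in\cF$, so $u^*(x)=0$ by Lemma \ref{lem:descent} and (A2). Thus, for $\delta>0$, the set $K=\{u^*\ge\delta\}$ is a compact subset of $U\cup\Gamma$.

We claim that $\kappa K\subset U$ for all $\kappa<1$ close to $1$. If not, there are $\kappa_k\uparrow1$, points $x_k\in K$ converging to some $x$, and cones $C_k\to C$ such that $\kappa_kx_k+C_k$ misses $\bar U$. Then $x+C$ misses $U$, so $x\in\Gamma$ and $C$ is a half-plane. Since $0\in U$, we have $x\in C$, and hence $x_k\in C_k$ for large $k$. But then $x_k=\kappa_kx_k+(1-\kappa_k)x_k$ lies in $\kappa_kx_k+C_k$, a contradiction.

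\emph{Step 2.} Given $\lambda>1$, fix $\kappa$ so that $\kappa K\subset U$ and $\lambda^2\kappa^2f(\kappa x)>f^*(x)$ on $K$. The function $w(y)=\lambda v(\kappa y)$ is defined on a neighborhood of $K$. It has supporting cones and satisfies $H(Dw)\ge\lambda^2\kappa^2f(\kappa\,\cdot)$.

Suppose that $u^*(0)>w(0)+\delta$. For a small fixed $r>0$, maximize
\[
u^*(x)-w(x+h)-\frac{|h|^2}{2\eps}\qquad\text{over }x\in K,\ |h|\le r .
\]
A maximizer satisfies $a:=u^*(x)>\delta$ and $|h|\le C\sqrt\eps$. For small $\eps$, a paraboloid with gradient $p=-h/\eps$ touches $w$ from below at $x+h$. By (C2), $-p/|p|$ lies in an arc $J$, and $Q=Q_J$ supports $w$ at $x+h$.

Take a $Q$-descent at level $a$ with source $e\in x+\bar Q$. Then $u^*(e)\ge a$, so $e\in K$, and $w(e+h)\le w(x+h)$ by lower semicontinuity. Therefore $(e,h)$ is also a maximizer and $u^*(e)=a$. The supersolution inequality at $e+h$ gives $H(p)>f^*(e)$, provided $\eps$ is small.

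Put $z=\gamma(t^+)-e\in Q$ for small $t>0$. Comparing $(e,h)$ with $(e+z,h-z)$, we find
\[
a-s(t)\le u^*(e+z)\le a+\ip pz+\frac{|z|^2}{2\eps}.
\]
Since $-\ip pz\ge c|z|$ on $Q$, \eqref{eq:duality} yields $s(t)\ge(1-o(1))H(p)^{1/2}|z|_Q$ as $t\to0$. But (A1) gives $s(t)\le(f^*(e)+o(1))^{1/2}|z|_Q$, a contradiction. Hence $u^*(0)\le\lambda v(0)+\delta$, and we let $\lambda\downarrow1$ and $\delta\downarrow0$. \qed

\subsection{Box growth and the supersolution property}\label{sec:box}
The proof of the next lemma follows \cite[Section 7.2]{BM}.

\begin{lemma}\label{lem:box}
Almost surely, for every closed parallelogram $R\subset U$ with center $x$ and side normals in $O$,
\[
u_*(x)\ge\min_Ru_*+\tfrac1{32}\big(\mathrm{area}(R)\min_Rf\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix $R$ with $\min_Rf>0$ and use affine coordinates in which $R=[-1,1]^2$. Let $m$ be the integer part of $\frac14(n\,\mathrm{area}(R)\min_Rf)^{1/2}$, with the area computed in the original coordinates. Cut $(\frac12,1)$ into equal open intervals $T_1<\dots<T_m$. Call $i$ occupied if each of the four squares $(\pm T_i)\times(\pm T_i)$ contains a sample point. These events are independent and have probability at least $(1-e^{-1})^4>\frac18$. So almost surely, for large $n$, at least $m/8$ indices are occupied.

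Let $i$ be occupied, and let $y$ lie in $[-\frac12,\frac12]^2$ or in a square of smaller index. By (C3), the exit cone at $y$ contains a sample point in a square of index $i$. Iterating (D1) gives $u_n\ge\min_Ru_n+m/8$ on $[-\frac12,\frac12]^2$. We apply this to a countable dense family of parallelograms with side normals in $O$, and approximate a general $R$ from inside.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:super}]
Given $x$, take a subsequence and points $x_n\to x$ with $\bar u_n(x_n)\to u_*(x)$. Suppose $y_n\to x$ and $u_n(y_n)\le u_n(x_n)$. By (C1), any limit of exit cones at $y_n$ supports $u_*$ at $x$. Taking $y_n=x_n$ proves the first assertion. Positivity in $\Omega$ follows from Lemma \ref{lem:box}.

Let a function with gradient $p$ touch $u_*$ from below at $x\in\Omega$. Suppose first that $H(p)=0$, so that $p=|p|\nu$ for some $\nu\in O$. Choose $\nu'\in O$ not parallel to $\nu$, and apply Lemma \ref{lem:box} to
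\[
R=\{y:|\ip{y-x}\nu|\le\kappa r,\ |\ip{y-x}{\nu'}|\le r\}.
\]
As $r\to0$ we obtain $0\ge-|p|\kappa+c\sqrt\kappa$, which is false for small $\kappa$.

Hence $-p/|p|$ lies in an arc $J$; put $Q=Q_J$. By the first paragraph, (C1) and (C2), there is a ball about $x$ such that, for large $n$ in the subsequence, $Q$ is an exit cone at every $y$ in the ball with $u_n(y)\le u_n(x_n)$. For small $z\in Q$ and $\eps\in(0,\frac12)$, we may therefore apply (D1) along a longest chain to get
\[
u_n(x_n)\ge\ell_n^Q([x+\eps z,x+(1-\eps)z]_Q)+u_n(x+z).
\]
Let $n\to\infty$ and $\eps\to0$, and then scale $z$ to zero. This gives $-\ip pz\ge f(x)^{1/2}|z|_Q$ for all $z\in Q$. By \eqref{eq:duality}, $H(p)\ge f(x)$.
\end{proof}

\subsection{Compatibility and the examples}
\begin{proof}[Proof of Corollary \ref{cor:compatible}]
The convergence is uniform whenever $u^*=0$ on $\partial U$, and we have seen that this holds if $\Gamma=\emptyset$.

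Suppose $\cF$ is finite and $x\in\Gamma$. Some half-plane at $x$ misses $U$, so each $u_n$ vanishes near $x$. On the other hand, each $x+Q$ with $Q\in\cF$ contains a point where $\bar u>0$. Since $\bar u$ is supported by flat cones (Section \ref{sec:proof-main}), it is bounded away from zero near $x$. So the convergence is not uniform.

Finally, let $O$ be the union of the middle-thirds Cantor sets of $[0,\pi]$ and $[\pi,2\pi]$. This corresponds to the unit ball obtained by rotating the convex hull of $O$ by a right angle. Let $U$ be the unit disc and $f\equiv1$. Then $\Gamma$ consists of the points of $O$ that are not endpoints of arcs. Given $x\in\Gamma$, there are arcs $J$ of arbitrarily small length $\omega$ whose midpoint $\nu$ is within $2\omega$ of $x$. We have $\ip{y-x}\nu\le2\omega^2$ for $y\in\bar U$, and $H(\nu)=\frac12\tan\frac\omega2$. Lemma \ref{lem:descent}, (A1) and \eqref{eq:duality} give $u^*(x)\le C\omega^{3/2}$. Hence $u^*=0$ on all of $\partial U$.
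\end{proof}

\begin{proof}[Verification of Example \ref{ex:main}]
(a) The flat cones are $\pm Q$, where $Q=\{|z_1|<z_2\}$, and $H(\xi)=\frac12(\xi_2^2-\xi_1^2)_+$. The function $\sqrt2(1-|x_2|)$ is an admissible supersolution. Conversely, $\bar u$ is supported at $x$ by one of $\pm Q$, say $Q$. If $-Q$ supports it at $y\in x+Q$, then $\bar u(y)=\bar u(x)$. So $Q$ supports $\bar u$ throughout $U\cap(x+Q)$. Lemma \ref{lem:segments}(i) below, applied on vertical segments, gives $\bar u(x)\ge\sqrt2(1-x_2)\ge\sqrt2(1-|x_2|)$.

(b) The flat cones are the four quadrants, and $H(\xi)=|\xi_1\xi_2|$. Each point outside $U$ has a quadrant that misses $U$, so $U$ is efficient and compatible. The four quadrants at $(t,t)$ contain, respectively, the points $(\frac12,\frac12)$, $(\frac t2,\frac12)$, $(-\frac12,-\frac12)$ and $(\frac12,\frac t2)$. By Lemma \ref{lem:box}, $\bar u\ge c\sqrt t$ at each of them, and hence also at $(t,t)$. On the other hand, $2\sqrt{x_1x_2}$ is a nonnegative classical solution in $(0,1)^2$. It therefore bounds any solution of \eqref{eq:dirichlet} from above there.
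\end{proof}

\section{Growth along supporting cones}\label{sec:growth}

In this section and the next, $u$ and $v$ are as in Proposition \ref{prop:comparison}. Let $N\subset O$ be the finite set of endpoints of arcs. Almost surely, $\ip\cdot\nu$ is injective on $X_n$ for all $n$ and all $\nu\in N$, and we assume this.

For $Q\in\cF$ put $W_Q(x)=\sup_{x+Q}v$. This function is lower semicontinuous and nonincreasing in the directions of $\bar Q$. Moreover, $v\le W_Q(x)$ on all of $x+\bar Q$. Thus $Q$ supports $v$ at $x$ exactly when $W_Q(x)=v(x)$. Since $\cF$ is finite, we deduce:
\begin{itemize}
\item[(S)] For each $x$ there is $\eps>0$ with the following property. If $|y-x|<\eps$ and $v(y)<v(x)+\eps$, then every flat cone supporting $v$ at $y$ also supports it at $x$.
\end{itemize}
We say that $Q$ is \emph{stable} at $x$ if it supports $v$ at every point of a neighborhood of $x$.

Let $Q_+=Q_J$ with $J=(\alpha,\beta)$. In \emph{adapted coordinates} we rotate $\beta$ to $(0,1)$, so that for some $k\in\R$
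\[
Q_+=\{z_2>0,\ z_1>kz_2\},\qquad |z|_{Q_+}=2\sqrt{(z_1-kz_2)z_2}\quad\text{for }z\in Q_+ .
\]
If an arc begins at $\beta$, we call its cone $Q_-$ \emph{adjacent} to $Q_+$. It has the form $\{z_2>0,\ z_1<k'z_2\}$. We write $W_\pm=W_{Q_\pm}$ and call $x_2$ the \emph{altitude} of $x$.

\subsection{Segments}
\begin{lemma}\label{lem:segments}
\textup{(i)} If $Q$ is stable along a segment from $P$ to $P'\in P+Q$ that lies in $\Omega$, then $v(P')\le v(P)-(\min f)^{1/2}|P'-P|_Q$, the minimum being over the segment.

\textup{(ii)} Let $Q_\pm$ be adjacent. For $r_0\le r\le r_1$ let $P_\pm(r)=(\xi_\pm(r),r)\in\Omega$, where $\xi_-\le\xi_+$ are affine and $d_\pm=(\xi_\pm',1)\in Q_\pm$. Suppose that $f^{1/2}|d_\pm|_{Q_\pm}\ge\rho$ along $P_\pm$. Suppose also that for $r_0<r<r_1$, $v$ is supported by $Q_+$ or $Q_-$ at each point near $P_\pm(r)$. Then
\[
\Phi(r)=\min\{W_+(P_+(r)),W_-(P_-(r))\}
\]
satisfies $\Phi(r_1)\le\Phi(r_0)-\rho(r_1-r_0)$.
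\end{lemma}

\begin{proof}
We begin with (ii). The function $\Phi$ is nonincreasing. So we may shrink the interval and decrease $\rho$ slightly, and assume that for some $\eta>0$ the hypotheses hold throughout the tubes $T_\pm=\{(\xi,r):|\xi-\xi_\pm(r)|\le\eta\}$.

Let $I(r)=[\xi_-(r),\xi_+(r)]$. If $(\xi,r)\in T_+\cup T_-$ and $\xi\in I(r)$, then $v(\xi,r)$ equals $W_+(\xi,r)$ or $W_-(\xi,r)$, so $v(\xi,r)\ge\Phi(r)$. Since $v\le W_\pm$, it follows that $\Phi(r)=\min_\pm v(P_\pm(r))$. Define
\[
\Phi_j(r)=\min\big\{v(\xi,r)+j\operatorname{dist}(\xi,I(r))^2:(\xi,r)\in T_+\cup T_-\big\}.
\]
These functions are lower semicontinuous and increase to $\Phi$. For large $j$, we can always choose a minimizer in $[\xi_+,\xi_++\eta)$ or in $(\xi_--\eta,\xi_-]$.

Let $\psi\in C^1$ touch $\Phi_j$ from below at an interior point $r$. By symmetry, assume the minimizer satisfies $\xi\ge\xi_+(r)$. Then $\psi(x_2)-j\operatorname{dist}(x_1,I(x_2))^2$ is a $C^1$ function that touches $v$ from below at $(\xi,r)$. Its gradient $p$ there satisfies $p_1\le0$ and $\ip p{d_+}=\psi'(r)$. By (C2), $-p/|p|$ lies in the arc of $Q_+$ or in that of $Q_-$, and $p_1\le0$ excludes the latter. By \eqref{eq:duality},
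\[
\psi'(r)\le-H(p)^{1/2}|d_+|_{Q_+}\le-\rho .
\]
Hence $\Phi_j+\rho r$ is nonincreasing in the open interval, and we let $j\to\infty$.

For (i), repeat the argument with $Q_+=Q_-=Q$ and $\xi_+=\xi_-$. Now (C2) leaves only one arc, and the sign of $p_1$ is not needed.
\end{proof}

\subsection{Descents with a stable cone}
A descent may run along $\partial U$, where we have no equation for $v$. We translate it inward, as in Soner's treatment of state constraints \cite{Son}.

\begin{lemma}\label{lem:stable}
Let $(\gamma,s)$ be a $Q$-descent. If $Q$ is stable at $\gamma(t)$ for $0<t<t_*$, then $v(\gamma(t))+s(t)$ is nonincreasing on $(0,t_*)$.
\end{lemma}

\begin{proof}
The assertion is local. Since $\partial U$ is Lipschitz, we may assume that the curve stays in the interior of a closed ball $B$, and that for some unit vector $b$ we have $(\bar U\cap B)+\eps b\subset U$ for all small $\eps>0$.

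Let $t_0<t_1<t_2$ with $s(t_0)<s(t_1)$. Fix a small $\eps$, and then cut $[t_1,t_2]$ into sufficiently short intervals. Consider one of them, with increments $\Delta\gamma$, $\Delta s$ and parallelogram $R$ as in (A1). The cone $Q$ is stable on $R+\eps b$. If $R$ misses $\bar U$, then $\Delta s=0$. Otherwise $R+\eps b\subset U$, and on this set $f\ge\max_Rf^*-\omega(2\eps)$, where $\omega$ is the modulus of continuity of $f$.

In all cases $v$ drops across $R+\eps b$ by at least $\Delta s-\omega(2\eps)^{1/2}|\Delta\gamma|_Q$. This follows from Lemma \ref{lem:segments}(i) when that number is positive, and from the support property otherwise. Summing and using superadditivity,
\[
v(\gamma(t_1)+\eps b)-v(\gamma(t_2)+\eps b)\ge s(t_2)-s(t_1)-C\omega(2\eps)^{1/2}.
\]
Since $\gamma(t_1)\in\gamma(t_0)+Q$, the first term is at most $v(\gamma(t_0))$ for small $\eps$. By lower semicontinuity, $v(\gamma(t_0))-v(\gamma(t_2))\ge s(t_2)-s(t_1)$. Now let $s(t_1)\downarrow s(t_0)$. The remaining case $s(t_0)=s(t_2)$ is immediate from the support property.
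\end{proof}

\subsection{Two descents that do not cross}
For $0<a<\max u$ and $\nu\in N$, let
\[
h_\nu(a)=\max\{\ip x\nu:u(x)\ge a\}.
\]
Since $u$ is continuous, $h_\nu$ is strictly decreasing.

\begin{lemma}\label{lem:twin}
Let $Q_\pm$ be adjacent at $\nu=(0,1)$, and let $h_\nu$ be continuous at $a$. Then there are $Q_\pm$-descents $\gamma_\pm$ at level $a$ whose sources have altitude $h_\nu(a)$, such that $\gamma_-$ lies weakly to the left of $\gamma_+$ at every common altitude.
\end{lemma}

\begin{proof}
We make particular choices in the proof of Lemma \ref{lem:descent}. Let $k=\lfloor a\sqrt n\rfloor$, and let $y_0^+=y_0^-$ be the topmost point of $A_k$. Let $y_j^\pm$ be the topmost point of $A_{k-j}\cap(y^\pm_{j-1}+Q_\pm)$. Then
\begin{equation}\label{eq:maximal}
(y_j^\pm+Q_\pm)\cap A_{k-j}=\emptyset\qquad\text{for all }j\ge0 .
\end{equation}
By (D2), a limit of $y_0^\pm$ has altitude at least $h_\nu(a')$ for every $a'>a$. Since $u\ge a$ at this limit and at both sources, all three points have altitude $h_\nu(a)$.

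It remains to check that the two polygonal curves do not cross. If they do, they have a common point $P$ just above which the $+$ curve is strictly to the left. Say $P\in[y_i^+,y_{i+1}^+)$ and $P\in[y_j^-,y_{j+1}^-)$. Since $Q_\pm\pm te_1\subset Q_\pm$ for $t\ge0$, the directions of both segments lie in $Q_+\cap Q_-$. Hence $y_{j+1}^-\in y_i^++Q_+$, and \eqref{eq:maximal} gives $j\ge i$. By symmetry, $i=j$. The distinct points $y_{i+1}^\pm$ have different altitudes. If $y_{i+1}^-$ is the higher one, it lies in $y_{i+1}^++Q_+$, contrary to \eqref{eq:maximal}. The other case is symmetric.
\end{proof}

\section{Comparison proof}\label{sec:comparison}

\subsection{Contact points and good levels}
For $0<a<\max u$ let
\[
\theta(a)=\min\{v(x):u(x)\ge a\}.
\]
We call a minimizer a \emph{contact point} at level $a$. Since $\theta$ is nonnegative and nondecreasing, it suffices to prove that
\begin{equation}\label{eq:goal}
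\theta'(a)\ge1
\end{equation}
for almost every $a$. Indeed, this gives $\theta(a)\ge a$ for all $a$, and so $v\ge u$.

Consider a $Q$-descent at level $a$, and let $\nu$ be an endpoint of the arc of $Q$. By (A2),
\begin{equation}\label{eq:descent-bounds}
W_Q(\gamma(t))\ge\theta(a-s(t)),\qquad\ip{\gamma(t)}\nu\le h_\nu(a-s(t)).
\end{equation}
If $Q$ supports $v$ at a contact point $x$, then a $Q$-descent \emph{from $x$} means one given by Lemma \ref{lem:descent}. Its source is again a contact point at which $Q$ supports $v$. Lemma \ref{lem:stable} and \eqref{eq:descent-bounds} yield a criterion that we use repeatedly.
\begin{itemize}
\item[$(*)$] Suppose that $Q$ supports $v$ at the source of a $Q$-descent at level $a$, that this source is a contact point, and that $Q$ is stable at $\gamma(t)$ for all small $t>0$. Then $\theta(a-s)\le\theta(a)-s$ for all small $s>0$.
\end{itemize}

\begin{lemma}\label{lem:strict}
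The function $\theta$ is strictly increasing.
\end{lemma}

\begin{proof}
Let $a'<a$, and let $Q$ support $v$ at a contact point $x$ of level $a$. Take a $Q$-descent from $x$. By (A1), there are points of $x+Q$ with $f^*>0$ arbitrarily close to its source. Hence the open set $\Omega\cap(x+Q)\cap\{u>a'\}$ is nonempty. On this set $v\le\theta(a)$, and $v$ is not constant because $H(0)=0$. So $\theta(a')<\theta(a)$.
\end{proof}

Call $\nu\in N$ an \emph{outer normal} at a contact point $x$ if $\Pi_\nu$ supports $v$ at $x$. By Lemma \ref{lem:strict}, $u\le a$ on $x+\bar\Pi_\nu$ in that case. We record three facts.
\begin{itemize}
\item[(N1)] If $\nu$ is an outer normal at $x$ and $h_\nu$ is continuous at $a$, then $\ip x\nu=h_\nu(a)$.
\item[(N2)] The outer normals at $x$ lie in an open half circle, because $\{u>a\}$ is nonempty. They are consecutive elements of $N$, because $\Pi_\nu\cup\Pi_{\nu'}$ contains every half-plane whose normal lies between $\nu$ and $\nu'$.
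\item[(N3)] Suppose the cones of the arcs $(\alpha,\beta)$ and $(\alpha',\beta')\subset[\beta,\alpha+\pi]$ both support $v$ at $x$. Then $\beta$ and $\alpha'$ are outer normals, because the two closed cones cover the directions in $[\beta-\frac\pi2,\alpha'+\frac\pi2]$.
\end{itemize}
Any two distinct arcs that are not opposite are in the position described in (N3), in one order or the other.

For $N_0\subset N$, let $E(N_0)$ be the set of levels at which every $h_\nu$ is continuous and some contact point has exactly $N_0$ as its set of outer normals. Define $E^\partial(N_0)$ in the same way, with the contact point required to lie on $\partial U$. We call $a$ \emph{good} if the following hold for all $\nu\in N$.
\begin{itemize}
\item[(G1)] The monotone functions $\theta$, $h_\nu$ and $\Lambda_\nu(a')=\mathcal H^1(\partial U\cap\{\ip\cdot\nu\le h_\nu(a')\})$ have finite derivatives at $a$.
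\item[(G2)] If $h_\nu'(a)\ne0$, then at each point where $\partial U$ meets the line $\{\ip\cdot\nu=h_\nu(a)\}$, it has a tangent transversal to that line.
\item[(G3)] If $a$ belongs to one of the sets $E=E(N_0)$ or $E=E^\partial(N_0)$, then $\operatorname{dist}(a+\tau,E)=o(\tau)$ as $\tau\to0$.
\end{itemize}

Almost every level is good. For (G3), use the density theorem for outer measure. For (G2), consider the points of $\partial U$ where the tangent does not exist or is orthogonal to $\nu$. Their image under $\ip\cdot\nu$ is null, by Rademacher's theorem and the area formula. The derivative of a monotone function vanishes almost everywhere on the preimage of a null set, and (G2) follows.

Fix a good level $a$. A \emph{corner} is a contact point with at least two outer normals. We prove \eqref{eq:goal} in three cases, which by (N3) cover all possibilities.

\subsection{One pair of cones}
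Suppose that at each contact point, the supporting flat cones belong to a single pair $\pm Q$. Take a $Q$-descent from a contact point, with source $e$. On $e+Q$ we have $v\le\theta(a)$. By (S), $v$ is supported by $Q$ or $-Q$ at each $y\in e+Q$ near $e$. In the second case $v(y)\ge v(e)=\theta(a)$, so $Q$ supports $v$ at $y$ as well. Now $(*)$ gives \eqref{eq:goal}.

\subsection{Ridges}
Suppose that there is no corner, and that two adjacent cones $Q_\pm$ support $v$ at some contact point. Use adapted coordinates, write $h=h_{(0,1)}$, and translate so that $h(a)=0$. By (N1) and (N3), $v\le\theta(a)$ on $\{x_2\ge0\}$.

Let $\gamma_\pm$ be the descents of Lemma \ref{lem:twin}. Their sources $e_\pm$ are contact points at which both $Q_+$ and $Q_-$ support $v$. No third flat cone does, since by (N3) it would produce a second outer normal. By (S), $v$ is supported by $Q_+$ or $Q_-$ at each point of $\{x_2\ge0\}$ near $e_\pm$.

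By (A1), the value of $s$ along $\gamma_\pm$ is a continuous function $s_\pm(r)$ of the altitude $r$, and it is positive for $r>0$. By \eqref{eq:descent-bounds}, $h(a+s_\pm)<0<r\le h(a-s_\pm)$. So (G1) gives, as $r\to0$,
\begin{equation}\label{eq:strip}
r\le(|h'(a)|+o(1))\,s_\pm(r),\qquad\mathcal H^1(\partial U\cap\{0\le x_2\le r\})\le Cs_\pm(r).
\end{equation}
The next lemma is the only place where the Lipschitz condition on $f$ is used.

\begin{lemma}\label{lem:straight}
Fix $\delta\in(0,1)$. If $r$ is small and $P_\pm$ are points of $\gamma_\pm$ at altitude $r$, then there are $P'_\pm$ with $P_\pm\in P'_\pm+Q_\pm$ and
\begin{equation}\label{eq:straight}
\min\{W_+(P'_+),W_-(P'_-)\}\le\theta(a)-(1-\delta)^2\min\{s_+(r),s_-(r)\}.
\end{equation}
\end{lemma}

\begin{proof}
For each sign we construct a path near $e_\pm$ that rises from altitude $0$ to a point $P'_\pm$ of altitude $(1-\delta)r$. It consists of finitely many segments in $\Omega$, separated by jumps in the direction $\pm e_1$. Each segment has a direction $d\in Q_\pm$ with $d_2=1$, and along it
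\[
f^{1/2}|d|_{Q_\pm}\ge(1-\delta)s_\pm(r)/r .
\]
The $-$ path will lie weakly to the left of the $+$ path. Since jumps do not increase $W_\pm$, Lemma \ref{lem:segments}(ii) then gives \eqref{eq:straight}.

We treat the $+$ sign, drop the subscript, and put the origin at $e$. The shear $x_1\mapsto x_1-kx_2$ turns $Q$ into the positive quadrant. Write $P=(X,r)$, so that $X\to0$ as $r\to0$.

\emph{Case 1: $h'(a)\ne0$ and $f^*(e)>0$.} By (A1), $s\le2((f^*(e)+o(1))Xr)^{1/2}$. With \eqref{eq:strip}, this gives $X\ge cr$. Fix $\eps\in(0,c\delta)$ and use the single segment
\[
\{\tau P+\eps rb:0\le\tau\le1-\delta\}.
\]
Here $b=0$ if $e\in U$. If $e\in\partial U$, then by (G2) the boundary has a tangent $x_1=\kappa x_2$ at $e$, and $b=\pm e_1$ points to the side of $U$.

We check that the segment lies in $U$, say when $b=e_1$. Near $e$ and within $\{x_2\ge0\}$,
\[
\{x_1-\kappa x_2>\tfrac\eps3x_2\}\subset U,\qquad\bar U\subset\{x_1-\kappa x_2\ge-\tfrac\eps3x_2\}.
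\]
The last set is convex, so it contains $P$ by (A2). Hence the segment lies in the first set. Along it $f=f^*(e)+o(1)$, which gives the required rate. Also $P-P'=\delta P-\eps rb\in Q$.

\emph{Case 2: $h'(a)=0$ or $f^*(e)=0$.} Let $M$ be the maximum of $f^*$ on $[0,X]\times[0,r]$. By \eqref{eq:strip}, $r=O(s)$ and $Mr=o(s)$. For $0\le\xi\le X$ put
\[
F^+(\xi)=\max_{\{\xi\}\times[0,r]}f^*,\qquad F^-(\xi)=\min_{\{\xi\}\times[0,r]}f1_U .
\]
These functions are upper and lower semicontinuous, respectively. Apply (A1) over a fine partition of $[0,X]$ and use the Cauchy-Schwarz inequality. This gives $s^2\le4r\int F^+$.

We now compare $F^+$ with $F^-$. By \eqref{eq:strip}, the set of $\xi$ whose fiber $\{\xi\}\times[0,r]$ meets $\partial U$ has measure $O(s)$. It contributes $O(rMs)=o(s^2)$ to $r\int F^+$. Fibers outside $\bar U$ contribute nothing. On fibers inside $U$, we have $F^+\le(1+o(1))F^-$ if $f^*(e)>0$. If $f^*(e)=0$, the Lipschitz condition gives $F^+\le F^-+Cr$ there, with total error $Cr^2X=o(s^2)$. Therefore
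\[
4r\int F^-\ge(1-o(1))s^2 .
\]

Put $\rho=(1-\delta)s/r$. By lower semicontinuity, there are finitely many disjoint closed intervals $I_j\subset(0,X)$ and constants $0<c_j\le\min_{I_j}F^-$ such that $\sum_j4c_j|I_j|=\rho^2r$. Let the path cross these intervals from left to right, rising by $4c_j|I_j|/\rho^2$ over $I_j$, and stop it at altitude $(1-\delta)r$. Over $I_j$ its direction is $d=(\rho^2/(4c_j),1)$, so $f^{1/2}|d|_Q\ge\rho$. Clearly $P-P'\in Q$. Moreover $d_1\ge\rho^2/(4M)\to\infty$. So after undoing the shear, the path still lies to the right of the vertical line through $e$.

Finally we check the order of the two paths. This is clear for small $r$ if $e_-\ne e_+$. If $e_-=e_+$, both signs fall under the same case. In Case 1 we use the same $\eps$ and $b$ for both, and $P_-$ lies weakly to the left of $P_+$. In Case 2 the vertical line separates the paths.
\end{proof}

Call $r$ \emph{favorable} if $s_+(r)=s_-(r)$, or if the descent with the larger value $s_\pm(r)$ has a point at altitude $r$ where its cone is not stable. Suppose that no small $r$ is favorable. Then $s_+-s_-$ has a constant sign near $0$, and $(*)$ applies to one of the two descents. So we may assume that there are arbitrarily small favorable $r$.

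Fix one, and let $s=\min_\pm s_\pm(r)$. We claim that, for suitable $P_\pm$, the left side of \eqref{eq:straight} is at least $\theta(a-s)$. If $s_+=s_-$, this follows from \eqref{eq:descent-bounds}. Otherwise, say $s=s_-<s_+$, and choose $P_+$ where $Q_+$ is not stable. Then there are $y_j\to P_+$ at which $Q_-$ supports $v$. For large $j$ they lie in $P_+'+Q_+$, so
\[
W_+(P'_+)\ge\liminf v(y_j)=\liminf W_-(y_j)\ge W_-(P_+)\ge W_-(P_-)\ge\theta(a-s).
\]
Also $W_-(P'_-)\ge W_-(P_-)\ge\theta(a-s)$. This proves the claim.

Thus $\theta(a-s)\le\theta(a)-(1-\delta)^2s$ for arbitrarily small $s>0$. Letting $\delta\to0$ gives \eqref{eq:goal}.

\subsection{Corners}
Suppose finally that there is a corner. Call a corner $x$ \emph{full} if both endpoints $\nu,\nu'$ of some arc $J$ are outer normals at $x$. In that case
\begin{equation}\label{eq:full}
f^*(x)>0,\qquad h'_\nu(a)\ne0,\qquad h'_{\nu'}(a)\ne0 .
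\end{equation}
To see this, take a $Q_J$-descent from $x$. By (N1) and \eqref{eq:descent-bounds}, $0\le\ip{\gamma-x}\nu\le(|h_\nu'(a)|+o(1))s$, and likewise for $\nu'$. So its source is $x$. Now (A1) gives $s^2\le C(f^*(x)+o(1))\ip{\gamma-x}\nu\ip{\gamma-x}{\nu'}$, and \eqref{eq:full} follows.

Choose a corner, a full one if possible, and place it at the origin. Let $N_0$ be its set of outer normals and put $f_0=f^*(0)$. Let $E=E^\partial(N_0)$ if $0\in\partial U$, and $E=E(N_0)$ otherwise. For $a'\in E$, the corresponding contact point $c(a')$ satisfies $\ip{c(a')}\nu=h_\nu(a')$ for all $\nu\in N_0$. Since $N_0$ spans the plane, there is a vector $z$ with
\begin{equation}\label{eq:velocity}
c(a')=(a-a')z+o(a-a'),\qquad\ip z\nu=-h_\nu'(a)\quad\text{for }\nu\in N_0 .
\end{equation}

Suppose for a moment that $f_0>0$ and $z\ne0$. If $0\in\partial U$, then by (G3) the Lipschitz curve $\partial U$ passes within $o(\tau)$ of $\tau z$ as $\tau\to0$. It is therefore tangent to $z$ at $0$. Reflecting the plane if necessary, we may assume that $U$ lies on the clockwise side of $z$. If $0\in U$, no reflection is needed.

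By (N2), some element of $N_0$ is the counterclockwise endpoint of an arc. Let $\beta$ be the first such element in counterclockwise order, let $(\alpha,\beta)$ be its arc, and let $Q=Q_+$ be its cone. We use adapted coordinates, so that $z_2=-h_\beta'(a)\ge0$.

Every other arc lies in $[\beta-\pi,\alpha]$ or in $[\beta,\beta+\pi]$. We call cones of the first kind \emph{earlier}. By (N3) and the choice of $\beta$, no earlier cone supports $v$ at $0$. A cone of the second kind is either adjacent to $Q$, or we call it \emph{later}. There is $\eta_0>0$ such that every later cone contains $(-1,-\eta)$ for all $0<\eta\le\eta_0$.

Take a $Q$-descent from $0$. Its source $e$ is a contact point on the ray $\{x_1\ge0,\ x_2=0\}$, and $\beta$ is an outer normal at $e$.

\medskip
\noindent\textbf{Case 1: $f_0z_2=0$.} By (N2), a neighbor of $\beta$ in $N$ is an outer normal at $0$. If an adjacent cone existed, that neighbor and $\beta$ would be the endpoints of an arc, contradicting \eqref{eq:full}.

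Next, no earlier cone supports $v$ at $e$. Otherwise (N3) would make $e$ a full corner with outer normals $\alpha$ and $\beta$, so that $z_2>0$. The origin would then have been chosen full, so that $f_0>0$ as well.

Consider a point $y\in e+Q$ near $e$ with $y_2<\eta_0y_1$. By (S), $v$ is supported at $y$ by $Q$ or by a later cone. A later cone at $y$ contains the origin, which forces $v(y)\ge\theta(a)\ge W_Q(y)$. So $Q$ supports $v$ at $y$ in either case.

For small $t>0$, the point $\gamma(t)$ lies in this open set of points $y$. This is clear if $e\ne0$. If $e=0$, write $\gamma(t)=(X+kr,r)$. Then $r\le(z_2+o(1))s$ and $s^2\le4(f_0+o(1))Xr$, so $r=o(X)$. Now $(*)$ gives \eqref{eq:goal}.

\medskip
\noindent\textbf{Case 2: $f_0z_2>0$.} Write $P(\tau,b)=\tau z+be_1$ and $\Sigma_\eps=\{P(\tau,b):b>\eps|\tau|\}$. For each $\eps>0$, the part of $\Sigma_\eps$ near $0$ lies in $\Omega$, and there $f=f_0+o(1)$. For $a'\in E$ we have $v(c(a'))=\theta(a')$, and $v\le\theta(a')$ at and above the altitude of $c(a')$. By (G3) and \eqref{eq:velocity}, writing $\theta'=\theta'(a)$,
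\begin{equation}\label{eq:upper}
v\le\theta(a)-\theta'\tau+o(\tau)\qquad\text{on }\{x_2\ge\tau z_2\}.
\end{equation}
In particular, (S) applies at all points near $0$, and no earlier cone supports $v$ there. In Steps 1 and 2 we fix $\eps>0$ and let $P=P(\tau,b)\in\Sigma_\eps$ tend to $0$.

\emph{Step 1: no later cone supports $v$ at $P$.} For a small fixed $\kappa>0$, every later cone contains $-e_1-\kappa z$. Its translate by $P$ therefore contains a ball about $(\tau-\kappa b)z$ of radius comparable to $b$. Choose $a',a''\in E$ with
\[
a'=a-\tau+\kappa b+o(b),\qquad a''=a-\tau+\tfrac12\kappa b+o(b).
\]
Then $c(a')$ lies in that ball, while $P$ is higher than $c(a'')$. By Lemma \ref{lem:strict}, $v(P)\le\theta(a'')<\theta(a')=v(c(a'))$, as required.

\emph{Step 2: $Q$ is stable at $P$, and $e=0$.} We show that
\begin{equation}\label{eq:drop}
W_+(P)\le\theta(a)-\theta'\tau-cb\qquad\text{for some }c>0 .
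\end{equation}
For a small fixed $\kappa>0$, consider the segments from $P(\tau-\kappa b,\frac23b)$ to $P$ and to $\tilde P=P(\tau,\frac13b)$. They lie in $\Sigma_{\eps/4}$, and their increments are $b(\kappa z\pm\frac13e_1)$.

Suppose an adjacent cone $Q_-$ exists. By Step 1, Lemma \ref{lem:segments}(ii) applies to these segments. Together with \eqref{eq:upper}, it gives
\begin{equation}\label{eq:vee}
\min\{W_+(P),W_-(\tilde P)\}\le\theta(a)-\theta'\tau+(\theta'\kappa-c\sqrt\kappa+o(1))\,b,
\end{equation}
with $c>0$ independent of $\kappa$. We choose $\kappa$ so that $\theta'\kappa<c\sqrt\kappa$. For each small $\eta>0$, the cone $\tilde P+Q_-$ contains a point $c(a')$ with $a'=a-\tau-\eta b+o(b)$. Hence
\[
W_-(P)\ge W_-(\tilde P)\ge\theta(a)-\theta'\tau-o(b).
\]
So the minimum in \eqref{eq:vee} is $W_+(P)$, which proves \eqref{eq:drop}. It also shows that $v(P)\le W_+(P)<W_-(P)$, so $Q_-$ does not support $v$ at $P$.

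If there is no adjacent cone, then $Q$ is stable along the first segment by Step 1. Lemma \ref{lem:segments}(i) gives \eqref{eq:vee} with $W_+(P)$ on the left, and \eqref{eq:drop} follows again.

In either case, $Q$ is stable on $\Sigma_\eps$ near $0$. Taking $\tau=0$ in \eqref{eq:drop} shows that no contact point lies on the open ray $\{x_1>0,\ x_2=0\}$. Thus $e=0$.

\emph{Step 3: conclusion.} Suppose first that $f_0^{1/2}|z|_Q<1$, and fix $\eps>0$ with $f_0^{1/2}|z+\eps e_1|_Q<1$. Write $\gamma(t)=P(\tau,b)$ for $t>0$. By \eqref{eq:descent-bounds}, $0<\tau\le(1+o(1))s$. If $b\le\eps\tau$, then (A1) gives
\[
s\le(f_0+o(1))^{1/2}\,\tau\,|z+\eps e_1|_Q ,
\]
which is impossible for small $t$. So the descent starts out in $\Sigma_\eps$, and $(*)$ gives \eqref{eq:goal}.

Suppose now that $f_0^{1/2}|z|_Q\ge1$. Then $z\in Q$, so $Lz-2e_1\in Q$ for some $L>0$. For small $\tau>0$, apply Lemma \ref{lem:segments}(i) to the segment from $P(0,2\eps\tau)$ to $P(\tau,2\eps\tau)$, which lies in $\Sigma_\eps$. We get
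\[
W_+(P(\tau,2\eps\tau))\le\theta(a)-(1-o(1))\tau .
\]
The cone $P(\tau,2\eps\tau)+Q$ contains a point $c(a')$ with $a'=a-(1+L\eps)\tau+o(\tau)$. Hence $(1+L\eps)\theta'\ge1$, and we let $\eps\to0$.

This proves \eqref{eq:goal} at every good level, and with it Proposition \ref{prop:comparison}. \qed

\section{Counterexample below Lipschitz regularity}\label{sec:counter}

We prove Theorem \ref{thm:counter}. The flat cones are now the four open quadrants. We write $Q_+$ for the upper right one and $Q_-$ for the upper left one.

\subsection{Construction}
For $j\ge1$ put
\[
m_j=4^j,\qquad N_j=m_1\cdots m_j=2^{j(j+1)},\qquad k_j=10^4\,4^j,
\]
and let $N_0=1$. The only \emph{cell} of generation $0$ is $(-1,1)\times(0,1)$.

A cell of generation $j-1$ has the form $(-2^{1-j},2^{1-j})\times T$. Cut $T$ into $m_j$ equal intervals $T_i$, numbered downward. Cut $(2^{-j},2^{1-j})$ into $m_j$ equal intervals $S_i$, numbered from right to left. Let $T_i^0,T_i^+,T_i^-$ be the top, middle and bottom thirds of $T_i$. The $i$th \emph{block} of the cell consists of three objects of generation $j$:
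\begin{itemize}
\item the cell $(-2^{-j},2^{-j})\times T_i^0$;
\item a \emph{right dash}, made of the $k_j$ open boxes on the rising diagonal of a $k_j\times k_j$ grid in $S_i\times T_i^+$;
\item a \emph{left dash}, made in the same way from the falling diagonal of $(-S_i)\times T_i^-$.
\end{itemize}
There are $N_j$ blocks of generation $j$, and different dashes occupy disjoint ranges of $x_2$. A box of generation $j$ has width $2^{-j}/(m_jk_j)$ and vertical side $3^{-j}/(N_jk_j)$. We give it mass $1/(k_jN_j^2)$, with a product density. Let $B=(-4,4)\times(-3,0)$, and let $M$ be a large constant.

For (i), let $U=(-5,5)^2$. Put on each box a rescaled copy of a fixed smooth product bump, and add $2M\operatorname{dist}(\cdot,\R^2\setminus B)$. The part of $f$ from generation $j$ is bounded by $e^{O(j)}/N_j$ and has Lipschitz constant $e^{O(j)}$. Its $\alpha$-H\"older norm is thus at most $e^{O(j)}N_j^{\alpha-1}$, which is summable for $\alpha<1$.

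For (ii), shrink each box of generation $j$ about its center to area $1/(Mk_jN_j^2)$. This is possible for all $j$ if $M$ is large. Let $U$ be the union of $B$ and these boxes, and let $f\equiv M$.

In both cases, let $w$ be the $\{Q_+,Q_-\}$-height of $X_n$. For large $M$, Lemma \ref{lem:box} gives $u_n(\pm2,-2)\ge\sqrt n$ for all large $n$. So $u_n\ge\sqrt n$ at any point of $[-1,1]\times[0,1]$ that has a lower quadrant as an exit cone. Induction on the sample points from the top down gives
\begin{equation}\label{eq:two-cones}
\min\{w(0),\sqrt n\}\le u_n(0)\le w(0).
\end{equation}

\subsection{Upper bound}
Let $n=N_JN_{J+1}$, so that $\sqrt n=2^{J+1}N_J$. Starting from $0$, apply (D2) repeatedly. Use $Q_-$ at points of right dashes and $Q_+$ at all other points. This produces a rising sequence of $w(0)$ sample points. Those lying in a given dash belong to a single box and form a monotone chain in it.

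Suppose a box has a product density and contains $\mu$ points on average. The expected number of its $Q_\pm$-chains of length $t$ is $\mu^t/(t!)^2$, which is at most $4^{-t}$ when $t\ge6\sqrt\mu$. There are $e^{O(J^2)}$ boxes of generation at most $J$. So almost surely, for large $J$, none of them contains a chain longer than $6\sqrt\mu+J^3$.

The generations after $J$ contain at most $4N_J$ points on average, and hence at most $8N_J$ points for large $J$. Therefore
\[
w(0)\le\sum_{j\le J}2N_j\Big(\frac{6\sqrt n}{N_j\sqrt{k_j}}+J^3\Big)+8N_J\le(0.12+o(1))\sqrt n .
\]

\subsection{Lower bound}
Let $V_\pm(x)$ be the maximum of $1+w$ over $X_n\cap(x+Q_\pm)$, so that $w=\min V_\pm$ by \eqref{eq:dpp}. The function $\Phi(b,r)=\min\{V_+(b,r),V_-(-b,r)\}$ is nonincreasing in both variables. Define the \emph{gain} of a cell $(-b,b)\times(r_0,r_1)$ by
\[
G=\Phi(0,r_0)-\Phi(b,r_1)\ge0 .
\]
Let $G_i$ be the gain of the cell in its $i$th block. Let $L_i^+$ be the length of the longest $Q_+$-chain in the right dash of that block, and $L_i^-$ that of the longest $Q_-$-chain in the left dash. We claim that
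\begin{equation}\label{eq:recursion}
G\ge\sum_i\min\{L_i^+,L_i^-,1+G_i\}.
\end{equation}

Put $\Phi_i=\Phi(\sup S_i,\sup T_i)$. At each point of the right dash, $V_+\ge\Phi_i$ and $V_-\ge\Phi(0,\inf T_i^0)\ge\Phi_i+G_i$. By induction, the $l$th point from the top of a $Q_+$-chain in that dash satisfies $1+w\ge\Phi_i+\min\{l,1+G_i\}$. The left dash is symmetric. Hence
\[
\Phi(\inf S_i,\inf T_i)\ge\Phi_i+\min\{L_i^+,L_i^-,1+G_i\},
\]
and summing over $i$ gives \eqref{eq:recursion}.

Now let $n=N_J^2$. A dash of generation $J$ contains one point on average. So both dashes of a block of that generation are nonempty with probability $(1-e^{-1})^2>\frac14$. By \eqref{eq:recursion}, a cell of generation $J-1$ has gain at least $m_J/4$, except with probability $\exp(-c4^J)$.

For $j<J$, a dash of generation $j$ contains $\lambda=(N_J/N_j)^2\ge16^J$ points on average. For large $J$ we have $d=\lfloor(\lambda/k_j)^{1/2}\rfloor\ge1$. Cut both marginals of each box into $d$ parts of equal mass. This gives $k_jd\ge2\sqrt\lambda$ sub-boxes arranged in a chain along the dash, each nonempty with probability at least $1-e^{-1}>\frac12$. So $L_i^\pm\ge N_J/N_j$, except with probability $\exp(-c4^J)$.

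There are $e^{O(J^2)}$ cells and dashes to consider. Almost surely, all these bounds hold for large $J$. By \eqref{eq:recursion} and downward induction, every cell of generation $j<J$ then has gain at least $N_J/(4N_j)$. In particular $w(0)=\Phi(0,0)\ge\sqrt n/4$.

By \eqref{eq:two-cones}, $\limsup\bar u_n(0)\ge0.25$ and $\liminf\bar u_n(0)\le0.12$. Since $u_n=g_n$, Lemma \ref{lem:holder} shows that the gap is at least $\frac1{10}$ throughout a neighborhood of $0$. This neighborhood meets $B\subset\Omega$, and Theorem \ref{thm:counter} follows. \qed

\section{Further remarks and some open problems}\label{sec:open}

\subsection{Infinitely many facets}
We do not know whether Theorem \ref{thm:main} holds for norms with infinitely many facets, even for positive $f$, unless $U$ is Pareto efficient. Finiteness enters through Lemma \ref{lem:holder}, through the reduction to flat cones in Section \ref{sec:proof-main}, and through the classification of contact points. With infinitely many facets, a contact point might be supported only by a half-plane that is a limit of flat cones.

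\subsection{The critical modulus}
Theorems \ref{thm:main} and \ref{thm:counter} place the threshold at exponent one on the H\"older scale. They leave open the moduli of continuity just above Lipschitz, such as $t\log(1/t)$. It would also be natural to ask whether finite length of $\partial U$ can replace the Lipschitz condition on the boundary, since the estimate \eqref{eq:strip} uses nothing more.

\end{document}
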